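# A short proof of the central limit theorem for dynamical random walks with a drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgopyat and Karagulyan proved central limit theorems for two families of deterministic walks on $\mathbb Z$ driven by expanding circle maps. Their proof compares the walk with a spatially homogeneous one. We give one short proof for both families that needs no such comparison. It applies to every sufficiently expanding walk whose time to advance one site has uniformly exponential tails. It also gives a Berry–Esseen bound for the hitting times.

## 1. Introduction

### The model

Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $|\cdot|$. An *environment* is a sequence $\omega=(T_k,W_k)_{k\in\mathbb Z}$ of $C^2$ maps $T_k:\mathbb T\to\mathbb T$ and arcs $W_k\subset\mathbb T$. A particle at site $k$ with internal state $x\in\mathbb T$ jumps to $k-1$ if $x\in W_k$, and to $k+1$ otherwise. Its new state is $T_kx$.

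Start the particle at site $0$ with a uniformly distributed state, and write $\mathbb P_\omega$ for its law. Let $z_n$ be its position at time $n$, and $\tau_n$ the time of its first visit to site $n$. Put
$$m_n=\mathbb E_\omega\tau_n,\qquad s_n^2=\operatorname{Var}_\omega\tau_n .$$

Let $\bar T$ be a $C^2$ circle map and $\bar W$ a segment, that is, a closed arc of positive length. Call $\omega$ *$\delta$-close* to $(\bar T,\bar W)$ if, for all $k$, $\|T_k-\bar T\|_{C^2}\le\delta$ and $W_k$ is within Hausdorff distance $\delta$ of $\bar W$. Dolgopyat and Karagulyan [DK] consider such environments in two cases.

* **Model A.** $\inf|\bar T'|>3$, and $\bar T\bar W$ and $\bar T^2\bar W$ are disjoint from $\bar W$.
* **Model B.** $|\bar W|<1/2$, and $\bar Tx=ax \bmod 1$ for a large integer $a$.

### Previous results

Aimino and Liverani [AL] introduced these walks and gave conditions for a law of large numbers. For Models A and B with $\delta$ small, [DK, Theorem 1.1] states that $(\tau_n-m_n)/s_n\Rightarrow\mathcal N(0,1)$ in every environment. The main theorem [DK, Theorem 1.3] gives quenched and annealed central limit theorems (CLTs) for $z_n$ when the pairs $(T_k,W_k)$ are i.i.d. with finitely many values.

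I know of no other proof of these theorems. The later CLTs for sequential dynamical systems in [DH] and [DL] concern only one step of the argument. To apply them, one must still establish the regularity and mixing of the induced maps and the growth of the variance. The walks in [LS] and [Le] are piecewise linear and never step backwards.

### Statements

For a particle started at site $k$ in state $x$, let $r_k(x)$ be the time it takes to reach $k+1$. Call $\omega$ *admissible*, with constants $\gamma>3$, $K\ge1$ and $\eta>0$, if for all $k$:

* **(H1)** $\gamma\le|T_k'|\le K$ and $|T_k''|\le K$;
* **(H2)** $1/K\le|W_k|\le2/3$;
* **(H3)** $|\{r_k>j\}|\le Ke^{-\eta j}$ for all $j\ge0$.

Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** *There are $c,C>0$, depending only on $\gamma,K,\eta$, such that in every admissible environment and for all $n\ge1$,*
$$s_n^2\ge cn,\qquad \sup_y\Big|\mathbb P_\omega\Big(\frac{\tau_n-m_n}{s_n}\le y\Big)-\Phi(y)\Big|\le\frac C{\sqrt n}.$$

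**Theorem 2.** *Let the pairs $(T_k,W_k)$ be i.i.d. with values in a finite, or more generally Borel, set $\mathcal E$. Suppose that all sequences in $\mathcal E^{\mathbb Z}$ are admissible with the same constants. Then there are constants $\mu>1$ and $0<\sigma\le\hat\sigma$ such that $m_n/n\to\mu$ and $s_n^2/n\to\sigma^2$ almost surely, and the following hold.*

*(a) (Quenched CLT.) Let $b_n(\omega)=\max\{k\ge0:m_k\le n\}$. For almost every $\omega$, under $\mathbb P_\omega$,*
$$\frac{z_n-b_n}{\mu^{-3/2}\sigma\sqrt n}\Rightarrow\mathcal N(0,1).$$

*(b) (Annealed CLT.) Under the joint law of $\omega$ and an independent uniform initial state,*
$$\frac{z_n-n/\mu}{\mu^{-3/2}\hat\sigma\sqrt n}\Rightarrow\mathcal N(0,1).$$

**Proposition 3.** *In Model A, and in Model B with $a\ge a_0(\bar W)$, there is $\delta>0$ such that all $\delta$-close environments are admissible with the same constants.*

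Together these statements contain Theorems 1.1 and 1.3 of [DK] in full, with the same centerings and normalizations.

### What is new

The main contribution is the simpler proof. The table compares it with the original.

| Step | In [DK] | Here |
|---|---|---|
| Tail of $r_k$ in Model B | Counting Markov cylinders (§6) | One weighted norm inequality |
| Regularity of the induced operators | Branch by branch, separately for each model (§§3.2, 7) | One telescoping sum |
| Loss of memory | Cone contraction, continuity in the environment (§§5.2, 7), and a stability theorem of [CR] | Direct coupling |
| Growth of the variance | Coboundary theory and perturbation of correlation sums (§4, Appendix) | Runs of steps to the right |
| CLT for $\tau_n$ | The CLT of [CR], extended to unbounded observables | A Taylor expansion |
| Random environment | Theorems of Kifer, Gaposhkin and Ibragimov–Linnik | The ergodic theorem and one martingale |

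The largest savings come from Lemmas 5 and 7 and from the proof of Proposition 3. The results are also stronger than those of [DK]: the environment need not be nearly homogeneous, $\mathcal E$ need not be finite, and Theorem 1 has a rate.

Several ideas are borrowed, and all are proved here in the form needed. Inducing at first passage times, following a growing arc, and inverting the hitting times come from [DK]. Lemma 7 is a nonstationary substitute for their fixed point argument. Variation inequalities go back to [LY], and the coupling in Lemma 6 is a classical device (compare [Li, Zw]). The martingale decompositions follow [Go, CR]. Lemma 8 is an elementary version of the Nagaev–Guivarc'h method [GH].

Besides Birkhoff's ergodic theorem, we use three textbook results.

* **Esseen's inequality** [Fe, XVI.3]. If $Y$ has mean zero and characteristic function $\chi$, then for all $U>0$,
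$$\sup_y|\Pr(Y\le y)-\Phi(y)|\le\int_{-U}^U|\chi(\xi)-e^{-\xi^2/2}|\frac{d\xi}{|\xi|}+\frac4U.$$
* **Azuma's inequality** [Az]. A sum of $j$ martingale differences, each bounded by $M$, exceeds $y$ in absolute value with probability at most $2e^{-y^2/(2jM^2)}$.
* **The martingale CLT** [Bi]. If $(D_k)$ are bounded, stationary, ergodic martingale differences, then $n^{-1/2}\sum_{k=0}^{n-1}D_k\Rightarrow\mathcal N(0,\operatorname{Var}D_0)$.

## 2. One step of the walk

We identify functions that agree almost everywhere. For $f:\mathbb T\to\mathbb C$, let $V(f)$ be the least total variation, around the circle, of a representative of $f$. Let $BV$ be the Banach space with norm $\|f\|=\|f\|_1+V(f)$. Two points of the circle are joined by two arcs, so $|f(x)-f(y)|\le V(f)/2$. Hence
$$\|f\|_\infty\le\|f\|_1+\tfrac12V(f)\le\|f\|. \tag{1}$$

Define
$$L_kf(x)=\sum_{T_ky=x}\frac{f(y)}{|T_k'(y)|},\qquad L_k^-f=L_k(1_{W_k}f),\qquad L_k^+f=L_k(1_{W_k^c}f).$$

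**Lemma 4.** *Assume (H1), and put $\rho=3/\gamma<1$ and $B=4/\gamma+K/\gamma^2$. Then for $f\in BV$,*
$$V(L_k^+f)+V(L_k^-f)\le\rho V(f)+B\|f\|_1.$$

*Proof.* As $x$ goes once around the circle, its preimages together go once around the circle. Thus for $g\in BV$,
$$V(L_kg)\le V(g/|T_k'|)\le\gamma^{-1}V(g)+K\gamma^{-2}\|g\|_1,$$
where the second inequality is the product rule. Cutting $f$ at the two endpoints of $W_k$ creates at most four jumps. So, by (1),
$$V(1_{W_k}f)+V(1_{W_k^c}f)\le V(f)+4\|f\|_\infty\le3V(f)+4\|f\|_1.$$
Combine the two bounds. ∎

Fix a starting site $k$. For a word $w\in\{+,-\}^j$, let $d(w)$ be its net displacement. Let $[w]\subset\mathbb T$ be the set of initial states whose first $j$ steps are $w$. Define
$$f_\varnothing=f,\qquad f_{w\pm}=L^\pm_{k+d(w)}f_w.$$
Then $f_w$ is the density of the image of $1_{[w]}f\,dx$ after these $j$ steps. In particular,
$$\|f_w\|_1\le\int_{[w]}|f|,\quad\text{with equality if }f\ge0. \tag{2}$$

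**Proof of Proposition 3.** In both models, $|W_k|$ differs from $|\bar W|$ by at most $2\delta$.

*Model A.* Since $\bar T\bar W\ne\mathbb T$, we have $|\bar W|<1/3$. So (H1) and (H2) hold for small $\delta$. By compactness, for small $\delta$ the set $T_kW_k$ misses $W_{k-1}$, and $T_{k-1}T_kW_k$ misses $W_k$. Hence $r_k\le3$, which gives (H3).

*Model B.* Choose $\delta$ so that $2\delta<|\bar W|$ and $p:=|\bar W|+2\delta<1/2$. For $a\ge5$, (H1) holds with $\gamma=a-1$ and $K=a+1$. Thus $\rho+B\to0$ as $a\to\infty$.

Put $\beta=\sqrt{(1-p)/p}>1$. At every site $i$ we have $|W_i|\le p$, so $\beta|W_i|+\beta^{-1}|W_i^c|\le2\sqrt{p(1-p)}<1$. Bounding the $L^1$ norms by (1) and the variations by Lemma 4, we get
$$\beta\|L_i^-g\|+\beta^{-1}\|L_i^+g\|\le\kappa\|g\|,\qquad\kappa:=2\sqrt{p(1-p)}+\beta(\rho+B).$$
For large $a$ we have $\kappa<1$. Iterating from $f=1$ and using (2) gives
$$|\{r_k>j\}|\le\sum_{w\in\{+,-\}^j,\ d(w)\le0}\|f_w\|_1\le\sum_{w\in\{+,-\}^j}\beta^{-d(w)}\|f_w\|\le\kappa^j.$$
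This is (H3). Finally, enlarge $K$ if necessary to get (H2). ∎

From now on the environment is admissible. The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $\gamma,K,\eta$.

## 3. The first passage operators

Let $G_k(x)$ be the state on first arrival at $k+1$ of a particle started at $k$ in state $x$. By (H3), it is defined almost everywhere. Let $P_kf$ be the density of the image of $f\,dx$ under $G_k$. The operator $P_k$ is positive, preserves integrals, and does not increase the $L^1$ norm. Put $P_{k,n}=P_{n-1}\cdots P_k$, with $P_{k,k}$ the identity.

The map $G_k$ may have infinitely many branches. The next lemma controls $P_k$ without examining them.

**Lemma 5.** *There is $\rho_1<1$ such that for all $k$ and $f\in BV$:*

*(a) $V(P_kf)\le\rho_1V(f)+C\|f\|_1$;*

*(b) $\|P_k(\psi(r_k)f)\|\le C\|f\|$ whenever $|\psi(j)|\le j^2$ for all $j\ge1$.*

*Proof.* Write $r=r_k$. Call a word *open* if it never reaches $k+1$, and *complete* if it first reaches $k+1$ at its last step. Then $P_kf$ is the sum of $f_w$ over all complete words.

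Let $p_j$ and $q_j$ be the sums of $V(f_w)$ over the open and the complete words of length $j$, respectively. Thus $p_0=V(f)$. The open and complete words of length $j+1$ are exactly the one-letter extensions of the open words of length $j$. So Lemma 4 and (2) give
$$p_{j+1}+q_{j+1}\le\rho p_j+B\int_{\{r>j\}}|f|.$$
Let $1\le\zeta\le1/\rho$. Multiply by $\zeta^{j+1}$ and sum over $0\le j<J$. Since $\zeta\rho\le1$, the terms $p_j$ with $j\ge1$ on the right are absorbed by those on the left. Letting $J\to\infty$, we obtain
$$\sum_{j\ge1}\zeta^jq_j\le\zeta\rho V(f)+B\int r\zeta^r|f|. \tag{3}$$

For (a), take $\zeta=1$. By (H3), choose $M$ independent of $k$ with $B\int_{\{r>M\}}r\le(1-\rho)/2$. Then
$$V(P_kf)\le\rho V(f)+BM\|f\|_1+\tfrac{1-\rho}2\|f\|_\infty.$$
By (1), this is (a) with $\rho_1=(1+\rho)/2$.

For (b), fix $1<\zeta<\min(1/\rho,e^\eta)$. By (3) and (H3), the variation of $P_k(\psi(r)f)$ is at most $\sum_j j^2q_j\le C\|f\|$. Its $L^1$ norm is at most $\|f\|_\infty\int r^2\le C\|f\|$. ∎

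**Lemma 6.** *There are $\varepsilon,\theta\in(0,1)$, depending only on $\gamma,K,\eta$, such that for all $k\le n$,*
$$P_{k,n}1\ge\varepsilon,\qquad\|P_{k,n}1\|\le C,\qquad\|P_{k,n}u\|\le C\theta^{n-k}\|u\|\quad\text{if }\textstyle\int u=0.$$

*Proof.* Iterating Lemma 5(a), we find an integer $A\ge1$ such that
$$V(P_{k,n}f)\le\rho_1^{n-k}V(f)+\tfrac A4\|f\|_1. \tag{4}$$
Let $\mathcal D$ be the set of probability densities with variation at most $A$. By (4), $P_{k,n}1\in\mathcal D$, which proves the second claim. Fix $N$ with $\rho_1^N\le1/4$ and $\rho^{-N}\ge2A$. We show that
$$P_{k,k+N}f\ge\varepsilon:=\tfrac12K^{-3N}\qquad\text{for all }f\in\mathcal D\text{ and all }k. \tag{5}$$

Cut the circle into $2A$ equal arcs. The suprema of $f$ on these arcs have average at least $1$, and the oscillations have average at most $1/2$. So $f\ge1/2$ on one of the arcs.

At any site $i$, the endpoints of $W_i$ cut an arc $I$ into at most three pieces. The image $I'$ of the longest piece is an arc of length at least $\min(1,|I|/\rho)$. For the sign corresponding to that piece, $L_i^\pm1_I\ge K^{-1}1_{I'}$. Repeating this $N$ times produces a word $w$ of length $N$ with $f_w\ge\frac12K^{-N}$ on the whole circle.

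Next, $|W_i^c|\ge1/3$ and $\gamma>3$, so $T_i$ maps $W_i^c$ onto $\mathbb T$. Hence
$$L_i^+1\ge1/K\quad\text{for all }i. \tag{6}$$
Append $N-d(w)\le2N$ plus signs to $w$. The resulting word $w'$ first reaches $k+N$ at its last step. Therefore $P_{k,k+N}f\ge f_{w'}\ge\varepsilon$, which is (5).

The first claim follows from (5) if $n-k\ge N$, and from (6) otherwise.

For the last claim, let $f\in\mathcal D$. By (4), $V(P_{k,k+N}f)\le A/2$. Together with (5), this gives
$$P_{k,k+N}f=\varepsilon+(1-\varepsilon)\tilde f\quad\text{with }\tilde f\in\mathcal D.$$
So $P_{k,k+N}$ maps the bounded set $\mathcal D-\mathcal D$ into $(1-\varepsilon)(\mathcal D-\mathcal D)$. This set contains every real $u$ with $\int u=0$ and $\|u\|\le1$, because $u=(1+u)-1$. Iterate, and use (4) for the fewer than $N$ remaining factors. This proves the claim with $\theta=(1-\varepsilon)^{1/N}$. For complex $u$, treat the real and imaginary parts separately. ∎

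## 4. Hitting times

Fix $\omega$ and drop it from the notation. For $k\ge0$, let $X_k$ be the state at time $\tau_k$. Then $X_{k+1}=G_k(X_k)$, and $X_k$ has density $h_k=P_{0,k}1$, with $\varepsilon\le h_k\le C$. Put
$$R_k=\tau_{k+1}-\tau_k=r_k(X_k),\qquad\mu_k=\mathbb ER_k,\qquad\bar r_k=r_k-\mu_k,$$
$$S_n=\tau_n-m_n=\sum_{k=0}^{n-1}\bar r_k(X_k).$$
By (H2), (H3), and the fact that $r_k\ge2$ on $W_k$,
$$\mathbb P(R_k>j)\le Ce^{-\eta j},\qquad1+\varepsilon/K\le\mu_k\le C. \tag{7}$$

For $k<n$ and $\varphi\in L^2(\mathbb T)$ we have
$$\mathbb E[\bar r_k(X_k)\varphi(X_n)]=\int\varphi\,P_{k,n}(\bar r_kh_k),\qquad\|P_{k,n}(\bar r_kh_k)\|\le C\theta^{n-k}.$$
The bound uses Lemma 5(b) for the factor $P_k$, and then Lemma 6, since $\int\bar r_kh_k=0$. Taking $\varphi=r_n$, and using (7) when $k=n$, we get
$$|\operatorname{Cov}(R_k,R_n)|\le C\theta^{n-k}\qquad(k\le n). \tag{8}$$
Summing over $k$ instead, we see that $u_n=\sum_{k=0}^{n-1}P_{k,n}(\bar r_kh_k)$ satisfies
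$$\mathbb E[S_n\varphi(X_n)]=\int\varphi u_n,\qquad\int u_n=0,\qquad\|u_n\|\le C,\qquad u_{n+1}=P_n(u_n+\bar r_nh_n). \tag{9}$$
In particular,
$$s_{k+1}^2-s_k^2=\int\bar r_k^2h_k+2\int\bar r_ku_k=O(1). \tag{10}$$

**Lemma 7.** *For all $n\ge1$, $s_n^2\ge cn$.*

*Proof.* By (9), $H_k:=\mathbb E(S_k\mid X_k)=(u_k/h_k)(X_k)$ is bounded in absolute value by a constant $C_0$. For $k\le n$, the variable $S_n-S_k$ is a function of $X_k$. Hence
$$M_k:=\mathbb E(S_n\mid X_k)=H_k+S_n-S_k.$$
Fix an integer $\ell$ with $\ell\varepsilon/K\ge2C_0+1$, and let $k+\ell\le n$. By (6), with probability at least $\varepsilon K^{-\ell}$ the $\ell$ steps following time $\tau_k$ all go to the right. On this event $R_k=\dots=R_{k+\ell-1}=1$, so by (7),
$$M_k-M_{k+\ell}=S_{k+\ell}-S_k+H_k-H_{k+\ell}\le-\ell\varepsilon/K+2C_0\le-1.$$
The $\sigma$-fields generated by the $X_k$ decrease with $k$. So the variables $M_{i\ell}-M_{(i+1)\ell}$ are projections of $S_n$ onto mutually orthogonal subspaces of $L^2$. Therefore
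$$s_n^2\ge\lfloor n/\ell\rfloor\,\varepsilon K^{-\ell}.$$
This settles $n\ge\ell$. For $1\le n<\ell$, the first $n$ steps all go to the right with probability at least $K^{-\ell}$, and then $S_n\le-\varepsilon/K$. ∎

**Lemma 8.** *There is $t_0>0$, depending only on $\gamma,K,\eta$, such that for all $n$ and all real $|t|\le t_0$,*
$$\mathbb Ee^{itS_n}=\exp\big(-t^2s_n^2/2+O(n|t|^3)\big).$$

*Proof.* Put $g_0=1$ and, as long as $\lambda_k\ne0$,
$$\lambda_k=\int e^{it\bar r_k}g_k,\qquad g_{k+1}=\lambda_k^{-1}P_k(e^{it\bar r_k}g_k).$$
By induction, $\int g_n=1$ and $\mathbb E[e^{itS_n}\varphi(X_n)]=\lambda_0\cdots\lambda_{n-1}\int\varphi g_n$ for bounded $\varphi$. In particular, $\mathbb Ee^{itS_n}=\lambda_0\cdots\lambda_{n-1}$.

Write $g_k=h_k+itu_k+\Delta_k$, so that $\Delta_0=0$ and $\int\Delta_k=0$. We claim that for small $|t|\le1$, all the $g_k$ are defined and $\|\Delta_k\|\le Ct^2$.

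Suppose that $g_k$ is defined and $\|\Delta_k\|\le|t|$ for all $k\le n$. For these $k$ we have $\|g_k-h_k\|\le C|t|$. Also $|e^{it\bar r_k}-1-it\bar r_k|\le Ct^2r_k^2$. So Lemma 5(b) and (9) give, with errors measured in $BV$,
$$\begin{aligned}P_k(e^{it\bar r_k}g_k)&=P_kg_k+itP_k(\bar r_kh_k)+O(t^2)\\&=h_{k+1}+itu_{k+1}+P_k\Delta_k+O(t^2).\end{aligned}$$
Integrating gives $\lambda_k=1+O(t^2)$, so $|\lambda_k-1|\le1/2$ if $t_0$ is small. Dividing by $\lambda_k$ then gives
$$\Delta_{k+1}=P_k\Delta_k+E_k,\qquad\|E_k\|\le Ct^2,\qquad\int E_k=0.$$
By Lemma 6,
$$\|\Delta_{n+1}\|\le\sum_{k=0}^n\|P_{k+1,n+1}E_k\|\le C_1t^2,$$
with $C_1$ independent of $n$ and $t$. If $t_0\le1/C_1$, this is at most $|t|$. The claim follows by induction.

Now expand $\lambda_k$ to second order. The functions $\bar r_kh_k$, $u_k$ and $\Delta_k$ have integral zero, and $\int r_k^3\le C$. Hence
$$\lambda_k=1-\frac{t^2}2\int\bar r_k^2h_k-t^2\int\bar r_ku_k+O(|t|^3).$$
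By (10), this equals $\exp\big(-t^2(s_{k+1}^2-s_k^2)/2+O(|t|^3)\big)$. Multiply over $k<n$. ∎

**Proof of Theorem 1.** The variance bound is Lemma 7. By Lemmas 7 and 8, the characteristic function of $S_n/s_n$ satisfies
$$\chi(\xi)=\exp\big(-\xi^2/2+O(|\xi|^3/s_n)\big)\qquad\text{for }|\xi|\le t_0s_n.$$
Decrease $t_0$ so that the error term has modulus at most $\xi^2/4$ in this range. Then
$$|\chi(\xi)-e^{-\xi^2/2}|\le Cs_n^{-1}|\xi|^3e^{-\xi^2/4}.$$
Esseen's inequality with $U=t_0s_n$ gives the bound $C/s_n\le C/\sqrt n$. ∎

## 5. Random environments

Assume the hypotheses of Theorem 2. Write $\omega_k=(T_k,W_k)$. Let $\mathbf E$ denote expectation over $\omega$, and let $\vartheta$ be the shift, $(\vartheta\omega)_k=\omega_{k+1}$.

**Lemma 9.** *There are constants $\mu>1$, $\sigma>0$ and $\nu\ge0$ such that:*

*(a) $m_n/n\to\mu$ and $s_n^2/n\to\sigma^2$ almost surely;*

*(b) $(m_n-n\mu)/\sqrt n\Rightarrow\mathcal N(0,\nu^2)$;*

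*(c) $\max_{|j|\le n^{2/3}}|m_{n+j}-m_n-j\mu|=o(\sqrt n)$ almost surely.*

*Proof.* **Stationary approximation.** By Lemma 6,
$$P_{-k-1,0}1-P_{-k,0}1=P_{-k,0}(P_{-k-1}1-1)$$
has norm $O(\theta^k)$. So $P_{-k,0}1$ converges in $BV$ to a density $h^\omega$. Shifting the environment by $k$ gives $\|h_k-h^{\vartheta^k\omega}\|\le C\theta^k$.

Let $\alpha(\omega)$ be the mean of $R_0$, and $c_\ell(\omega)$ the covariance of $R_0$ and $R_\ell$, when the initial state has density $h^\omega$. After time $\tau_k$, our walk is the walk in $\vartheta^k\omega$ with initial density $h_k$. By (1) and the moment bounds from (7), it follows that
$$\mu_k(\omega)=\alpha(\vartheta^k\omega)+O(\theta^k),\qquad\operatorname{Cov}_\omega(R_k,R_{k+\ell})=c_\ell(\vartheta^k\omega)+O(\theta^k). \tag{11}$$
Apply Birkhoff's theorem to $\alpha$ and to each $c_\ell$. By (8), we may sum over $\ell$ by dominated convergence. This proves (a), with
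$$\mu=\mathbf E\alpha,\qquad\sigma^2=\mathbf Ec_0+2\sum_{\ell\ge1}\mathbf Ec_\ell.$$
Here $\mu>1$ by (7), and $\sigma>0$ by Lemma 7.

**Locality.** Suppose that $\omega$ and $\omega'$ agree on $[-2j,0]$. By (11), $\alpha(\omega)$ is within $C\theta^j$ of $\mu_j(\vartheta^{-j}\omega)$. The latter is the mean time between the first visits to $0$ and to $1$, for a particle started at $-j$ with a uniform state.

Run this particle in $\omega$ and in $\omega'$ from the same state. Suppose that in $\omega$ each of the $j+1$ first passages $i\to i+1$, for $-j\le i\le0$, takes at most $j$ steps. Then the particle stays in $[-2j,0]$ until it reaches $1$, so the two walks agree until that time. By (7), this fails with probability at most $C(j+1)e^{-\eta j}$. Both passage times from $0$ to $1$ have bounded second moments, so Cauchy–Schwarz gives
$$|\alpha(\omega)-\alpha(\omega')|\le Ce^{-cj}. \tag{12}$$

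**A martingale.** Let $\mathcal F_k$ be the $\sigma$-field generated by $(\omega_i)_{i\le k}$, and put $Y_k=\alpha\circ\vartheta^k-\mu$. By (12), $Y_i$ is within $Ce^{-cj}$ of a function of $\omega_{i-2j},\dots,\omega_i$. So $Y_i$ is $\mathcal F_i$-measurable. By independence, $|\mathbf E(Y_i\mid\mathcal F_k)|\le Ce^{-c(i-k)/2}$ for $i>k$. Hence
$$Z_k=\sum_{i>k}\mathbf E(Y_i\mid\mathcal F_k),\qquad D_k=Y_k+Z_k-Z_{k-1}$$
are bounded, stationary and ergodic. Moreover, $D_k$ is $\mathcal F_k$-measurable and $\mathbf E(D_k\mid\mathcal F_{k-1})=0$. By (11), almost surely
$$m_n-n\mu=\sum_{k=0}^{n-1}D_k+O(1).$$
The martingale CLT gives (b), with $\nu^2=\mathbf ED_0^2$.

By Azuma's inequality, a given sum of at most $n^{2/3}$ consecutive $D_k$ exceeds $n^{2/5}$ in absolute value with probability at most $2\exp(-cn^{2/15})$. A union bound over $j$ and the Borel–Cantelli lemma give (c). ∎

**Proof of Theorem 2.** Let $z_n^*=\max_{j\le n}z_j$. If $z_n^*=k$, then $k\le n$ and $\tau_k\le n<\tau_{k+1}$. So $0\le z_n^*-z_n\le n-\tau_k<R_k$. By (7),
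$$\mathbb P_\omega(z_n^*-z_n>n^{1/4})\le C(n+1)e^{-\eta n^{1/4}}\to0$$
uniformly in $\omega$. It therefore suffices to prove both limit laws for $z_n^*$. By Theorem 1, for integers $k\ge1$,
$$\mathbb P_\omega(z_n^*<k)=\mathbb P_\omega(\tau_k>n)=\Phi\Big(\frac{m_k-n}{s_k}\Big)+O(k^{-1/2}). \tag{13}$$

(a) Fix $\omega$ satisfying Lemma 9(a) and (c). By (7), $m_{b_n}=n+O(1)$, and so $b_n\sim n/\mu$. For $y\in\mathbb R$, take $k=\lceil b_n+y\sqrt n\rceil$. Lemma 9 gives
$$m_k-n=\mu y\sqrt n+o(\sqrt n),\qquad s_k\sim\sigma\sqrt{n/\mu}.$$
By (13), $\mathbb P_\omega(z_n^*<b_n+y\sqrt n)\to\Phi(\mu^{3/2}y/\sigma)$. This is the quenched CLT.

(b) Take $k=\lceil n/\mu+y\sqrt n\rceil$. Then
$$m_k-n=(m_k-k\mu)+\mu y\sqrt n+O(1).$$
Let $\xi,\xi'$ be independent standard normal variables. By Lemma 9(a) and (b),
$$\frac{m_k-n}{s_k}\Rightarrow\frac{\nu\xi+\mu^{3/2}y}\sigma.$$
Average (13) over $\omega$. Since $\Phi$ is bounded and continuous,
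$$\mathbf E\,\mathbb P_\omega(z_n^*<n/\mu+y\sqrt n)\to\Pr(\sigma\xi'-\nu\xi\le\mu^{3/2}y)=\Phi(\mu^{3/2}y/\hat\sigma),$$
where $\hat\sigma^2=\sigma^2+\nu^2$. This is the annealed CLT. ∎

## References

[AL] R. Aimino, C. Liverani, *Deterministic walks in random environment*, Ann. Probab. 48 (2020), 2212–2257.

[Az] K. Azuma, *Weighted sums of certain dependent random variables*, Tôhoku Math. J. 19 (1967), 357–367.

[Bi] P. Billingsley, *The Lindeberg–Lévy theorem for martingales*, Proc. Amer. Math. Soc. 12 (1961), 788–792.

[CR] J.-P. Conze, A. Raugi, *Limit theorems for sequential expanding dynamical systems on $[0,1]$*, Contemp. Math. 430 (2007), 89–121.

[DH] D. Dolgopyat, Y. Hafouta, *Rates of convergence in CLT and ASIP for sequences of expanding maps*, arXiv:2401.08802.

[DK] D. Dolgopyat, D. Karagulyan, *Dynamical random walk on the integers with a drift*, arXiv:2008.03816.

[DL] M. F. Demers, C. Liverani, *Central limit theorem for sequential dynamical systems*, arXiv:2502.07765.

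[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[GH] Y. Guivarc'h, J. Hardy, *Théorèmes limites pour une classe de chaînes de Markov et applications aux difféomorphismes d'Anosov*, Ann. Inst. H. Poincaré Probab. Statist. 24 (1988), 73–98.

[Go] M. I. Gordin, *The central limit theorem for stationary processes*, Soviet Math. Dokl. 10 (1969), 1174–1176.

[Le] J. Leppänen, *A local limit theorem for a random walk in an intermittent dynamical environment*, arXiv:2509.15158.

[Li] C. Liverani, *Decay of correlations for piecewise expanding maps*, J. Stat. Phys. 78 (1995), 1111–1129.

[LS] L. Leskelä, M. Stenlund, *A local limit theorem for a transient chaotic walk in a frozen environment*, Stochastic Process. Appl. 121 (2011); arXiv:1108.3925.

[LY] A. Lasota, J. A. Yorke, *On the existence of invariant measures for piecewise monotonic transformations*, Trans. Amer. Math. Soc. 186 (1973), 481–488.

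[Zw] R. Zweimüller, *Kuzmin, coupling, cones, and exponential mixing*, Forum Math. 16 (2004), 447–457.
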